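\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defi}[theorem]{Definition}
\newenvironment{pf}{\noindent{\bf Proof.}}{\hfill$\square$\par\medskip}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\h}{{\mathfrak h}}
\newcommand{\CG}{{\cal G}}
\newcommand{\CH}{{\cal H}}
\newcommand{\CK}{{\cal K}}
\newcommand{\CE}{{\cal E}}
\newcommand{\step}[2]{\par\medskip\noindent{\bf Step #1}. #2\par\medskip\noindent}

\begin{document}
\begin{center}
{\LARGE Rational separation of variables for the\\[4pt]
Toda lattices of all root systems}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

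\noindent{\bf Abstract}. We determine which Toda lattices, open or periodic,
separate in the Darboux--Nijenhuis coordinates of a rational
Poisson--Nijenhuis structure. They are the lattices of classical type, the open
$G_2$ lattice, and the twisted periodic lattice $D_4^{(3)}$, which separates on
an explicit curve of genus two. The other ten lattices have no rational
separation of variables at all.

\section{Introduction}
The aim of this paper is to decide, for every irreducible finite or affine root
system, whether the associated Toda lattice \cite{Bo} admits a rational
separation of variables (SoV). Falqui, Magri and Pedroni \cite{FMP} treated type
$A$. By reducing a Poisson pencil they obtained a rational Poisson--Nijenhuis
(PN) structure whose Darboux--Nijenhuis (DN) coordinates separate the
Hamilton--Jacobi equations. They also pointed out that the data needed for this
reduction have to be guessed in each case.

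The other classical series are understood as well. Their separation variables
come from the reflection equation \cite{Sk88,Ku}, and the corresponding PN
structures are given in \cite{Da,Ts}. These constructions are specific to the
classical types. We know of no earlier construction of, or obstruction to, a
rational SoV for an exceptional periodic lattice.

We show that exactly two exceptional lattices behave like the classical ones: the
open $G_2$ lattice and the periodic lattice $D_4^{(3)}$. For the lattices
\begin{equation}\label{ten}
F_4,\ E_6,\ E_7,\ E_8\ \mbox{(open)},\qquad
G_2^{(1)},\ F_4^{(1)},\ E_6^{(2)},\ E_6^{(1)},\ E_7^{(1)},\ E_8^{(1)}
\end{equation}
there is no rational SoV. This negative result assumes no Lax matrix, no
St\"ackel form and no bound on degrees. It excludes rational PN structures,
rational Haantjes structures \cite{TT} and rational versions of Sklyanin's recipe
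\cite{Sk95} as sources of separation variables. It says nothing about separations
that depend on the point in a multivalued or transcendental way.

Several ideas in the proofs come from elsewhere. The use of Painlev\'e divisors is
due to Adler and van Moerbeke \cite{AvM} and, for finding separation variables,
to Vanhaecke \cite{Va}. The cone argument of Section~\ref{obs} is modelled on
tropical elimination \cite{ST}. Separated action variables were used to obstruct
bihamiltonian structures by Fernandes \cite{Fe}, and kernels of polarizations to
obstruct principal polarizations by Howe \cite{Ho}. Moscrop \cite{Mo} used the
Hurwitz bound to exclude certain Seiberg--Witten curves with Weyl symmetry.

Section~\ref{rat} defines rational SoV. Section~\ref{toda} recalls the lattices,
states the classification, and treats the classical lattices and the open $G_2$
lattice. Section~\ref{obs} proves the obstruction for the Weyl groups $F_4$,
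$E_6$, $E_7$, $E_8$. The two periodic $G_2$ lattices, which behave in opposite
ways, are the subject of Section~\ref{g2}.

\section{Rational separation of variables}\label{rat}
Let $(M,\omega)$ be an irreducible complex algebraic symplectic manifold of
dimension $2r$, with function field $F_0$. Let $H_1,\dots,H_r$ be independent
regular functions in involution.

\begin{defi}
A {\em separation of variables} is a system of local holomorphic Darboux
coordinates $(\lambda_j,\mu_j)$ satisfying relations
\begin{equation}\label{sep}
\Phi_j(\lambda_j,\mu_j,H_1,\dots,H_r)=0,\qquad
\det(\partial\Phi_j/\partial H_i)\neq0 .
\end{equation}
It is {\em rational} if the forms $\omega_j=d\lambda_j\wedge d\mu_j$ are
algebraic over $F_0$ and are permuted by ${\rm Gal}(\overline{F_0}/F_0)$.
\end{defi}
Thus only the unordered set $\{\omega_j\}$ has to depend rationally on the point;
the coordinates may be transcendental. Some condition of this kind is needed,
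since locally the $H_j$ and their conjugate times always separate.

Let $N$ be a rational Nijenhuis tensor compatible with $\omega$, with $r$
independent eigenvalues. Its DN coordinates satisfy relations \eqref{sep} if and
only if $N^*$ preserves the span of the $dH_i$ \cite{FP}. This SoV is rational,
because the $\omega_j$ are the components of $\omega$ along the eigenplanes of
$N$. The same argument applies to a rational Haantjes operator with $r$ distinct
eigenvalues. A SoV is also rational when the points $(\lambda_j,\mu_j)$ or
$(\lambda_j,e^{\mu_j})$ form a divisor depending rationally on the point of $M$.
Conversely, given a rational SoV, suppose that nonconstant functions
$f_j(\lambda_j)$ are algebraic over $F_0$ and are permuted together with the
$\omega_j$. Then the tensor acting as $f_j$ on the $j$--th plane defines a
rational PN structure.

Differentiating \eqref{sep}, we see that the plane spanned by $d\lambda_j,d\mu_j$
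meets the span of the $dH_i$ in a line. Hence
\begin{equation}\label{split}
\omega=\sum_j\omega_j,\qquad d\omega_j=0,\qquad
\omega_j=\eta_j\wedge\vartheta_j,\qquad \eta_j=\sum_i g_{ij}\,dH_i ,
\end{equation}
with $(g_{ij})$ invertible. For a rational SoV these data can be taken algebraic.
Let $\delta$ be the differential along the level sets of the $H_i$, and let
$\theta_{ij}$ be the restriction of $g_{ij}\vartheta_j$ to them. Since $\omega_j$
is closed,
\begin{equation}\label{closed}
\delta\theta_{ij}=0 .
\end{equation}
Up to sign, the forms $\theta_i=\sum_j\theta_{ij}$ are dual to the Hamiltonian
vector fields of the $H_i$.

We call the index $j$ {\em straight} if the point $(g_{1j}:\dots:g_{rj})$ is
constant along the level sets, and {\em curved} otherwise. If $j$ is curved and
$g$ is a nonconstant ratio of the $g_{ij}$, then \eqref{closed} shows that
$\vartheta_j$ is proportional to $\delta g$ on the level sets.

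\section{The Toda lattices of a root system}\label{toda}
Fix an irreducible root system of rank $r$, with simple roots
$\alpha_1,\dots,\alpha_r$, Weyl group $W$, Cartan subalgebra $\h\simeq\h^*$ and
basic invariants $I_1,\dots,I_r$. Let $T$ be the torus whose characters form the
weight lattice $\mathsf P$. On $M=T^*T$ the open and the periodic Hamiltonians are
\[
H^0=\tfrac12|p|^2+\sum_{i=1}^r a_i,\qquad H=H^0+a_0,\qquad a_i=e^{\alpha_i(q)} .
\]
Here $-\alpha_0$ is the highest root, the highest short root, or, in type $B_r$,
twice the latter. These choices give all the affine Dynkin diagrams. The highest
short roots of $G_2$ and $F_4$ give $D_4^{(3)}$ and $E_6^{(2)}$. Nonzero
coefficients in front of the $a_i$ can be absorbed by translating $q$ and
rescaling $p$. We use two standard facts.
\begin{itemize}
\item[(F1)] $M$ is birationally symplectomorphic to $(\h\times T)/W$, with the
form $\sum dx_i\wedge d\log t_i$. Under this map $H^0=\frac12|x|^2$, and the
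integrals of the open lattice are $H_i^0=I_i(x)$. The map
$(H^0_i):M\to\CC^r$ is onto. This is Kostant's description of the lattice through
the universal centralizer \cite{Ko}; see also \cite{BN,Ji}.
\item[(F2)] The periodic lattice has commuting integrals $H_i$. They are
polynomials in $p,a_0,\dots,a_r$, homogeneous when $\deg p=1$ and $\deg a_l=2$,
and they reduce to $H_i^0$ at $a_0=0$. Their joint flow is given by the Birkhoff
factorization of a matrix loop which is entire in the times \cite{RS}. Birkhoff
factors depend meromorphically on parameters \cite[Ch.~8]{PS}, so $p$ and the
$a_l$ are meromorphic functions of the times on all of $\CC^r$.
\end{itemize}

\begin{theorem}\label{main}
For an open or periodic Toda lattice the following are equivalent:
\begin{enumerate}
\item it has a rational separation of variables;
\item it separates in the DN coordinates of a rational PN structure;
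\item it is of classical type, or it is the open $G_2$ lattice, or it is the
periodic lattice $D_4^{(3)}$.
\end{enumerate}
\end{theorem}
We have seen that 2 implies 1. It remains to prove 2 for the lattices in 3, and
to disprove 1 for the lattices \eqref{ten}.

For the classical types, 2 is known. Type $A$ is the result of \cite{FMP}. For
the open lattices $B$, $C$, $D$, the tensor with eigenvalues $x_j^2$ on the planes
$(x_j,\log t_j)$ is $W$--invariant, hence rational by (F1); compare \cite{Da}.
The remaining classical periodic lattices are separated in \cite{Ku} and
\cite[\S4]{Ts}. There the $\lambda_j^2$ are the roots of a polynomial whose
coefficients are rational in the $p_i$ and $e^{q_i}$, and $e^{\mu_j}$ is the value
at $\lambda_j$ of another such polynomial. The $\lambda_j^2$ are the eigenvalues
of $N$.

\begin{prop}
The open $G_2$ lattice has property 2.
\end{prop}
\begin{pf}
In (F1) we have $T=(\CC^*)^3/\CC^*$, $x_1+x_2+x_3=0$ and
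$W=S_3\times\{\pm1\}$. Write
$\Delta(\lambda)=\prod(\lambda-x_i)=\lambda^3-u\lambda-x_1x_2x_3$. The integrals
are $u$ and $v=(x_1x_2x_3)^2$. Let $\lambda_1$ and $\lambda_2$ be the zero and the
pole of the M\"obius map sending each $x_i$ to $t_i$. Since
$\sum_i dx_i\wedge d\log(\lambda-x_i)=d\lambda\wedge d\log\Delta(\lambda)$, we get
$\omega=\sum d\lambda_j\wedge d\mu_j$ with
\[
\mu_1=\log\Delta(\lambda_1),\qquad \mu_2=-\log\Delta(\lambda_2),\qquad
(e^{\pm\mu_j}-\lambda_j^3+u\lambda_j)^2=v .
\]
The determinant in \eqref{sep} is $\pm2x_1x_2x_3(\lambda_1-\lambda_2)$. The group
$S_3$ fixes $\lambda_j$ and $\mu_j$, while $-1$ exchanges $(\lambda_1^2,\omega_1)$
and $(\lambda_2^2,\omega_2)$. So the tensor with eigenvalues $\lambda_j^2$ is
rational.
\end{pf}

The next lemma shows that there is no freedom in the choice of the integrals.
\begin{lemma}\label{int}
A regular function on $M$ commuting with $H$ is a polynomial in the $H_i$. The
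generic level set of the $H_i$ is geometrically irreducible.
\end{lemma}
\begin{pf}
Grade $\CC[M]$ by $\deg p=1$ and $\deg a_i=2$ for $i\geq1$. Then $a_0$ has
negative degree, and $H_i^0$ is the top part of $H_i$. The top part of an integral
commutes with $H^0$. For very general $x$ the flow of $H^0$ is Zariski dense in
$\{x\}\times T$, so this top part is a rational function of the $H_i^0$. By the
surjectivity in (F1) it is a polynomial; in particular its degree is nonnegative.
Subtract the same polynomial in the $H_i$ and use induction on the degree.

If $f\in F_0$ is algebraic over $\CC(H_1,\dots,H_r)$, its product with a suitable
polynomial in the $H_i$ is integral over $\CC[M]$, hence regular. It commutes with
$H$, so $f\in\CC(H_1,\dots,H_r)$. This is the second claim.
\end{pf}

\section{Obstructions to separation}\label{obs}
Suppose that a Toda lattice has a rational SoV. We show in four steps that $W$ is
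not of type $F_4$, $E_6$, $E_7$ or $E_8$. The first step holds for every $W$.

\step{1}{Degeneration to the open lattice.}%
In the periodic case, pull the SoV back by
$(p,q)\mapsto(p/s,\,q-2\rho^\vee\log s)$, where $2\rho^\vee$ is the sum of the
positive coroots. After multiplying by powers of $s$ we obtain integrals
$H_i(s)\equiv H_i^0\pmod s$ and forms $\omega_j$ satisfying \eqref{split}, with
$s$ treated as a constant. These forms are algebraic over $F_0(s)$ and permuted by
its Galois group. In the open case put $H_i(s)=H^0_i$.

Let $k=\CC(\h)$ and $F=k(T)$, so that $F_0=F^W$. By Puiseux's theorem, after
replacing $s$ by a root, all coefficients lie in $L((s))$, where $L\supset F$ is a
finite Galois extension of $F_0$. The group $\CG={\rm Gal}(L/F_0)$ acts on the
coefficients. It permutes the $\omega_j$ and acts on $(x,t)$ through $W$. Let
$k_L$ be the algebraic closure of $k$ in $L$.

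The equations $I_i(x')=H_i(s)$ have a unique solution $x'\equiv x$ in
$\h\otimes F[[s]]$. The substitution $(x,t)\mapsto(x',t)$ is $W$--equivariant and
is the identity modulo $s$. So it extends uniquely to an automorphism of $L[[s]]$
that is the identity modulo $s$ and commutes with $\CG$ and $d$. Applying the
inverse, we may assume that $H_i(s)=I_i(x)$ and
$\omega\equiv\sum dx_i\wedge d\log t_i\pmod s$. We now take the $x_i$ as the
integrals in \eqref{split}. Then $\delta$ is the differential in $t$, and
\begin{equation}\label{mod}
\theta_i\equiv\delta\log t_i\pmod s .
\end{equation}

Fix a total order on the group $\mathsf P_\QQ$. Let $\CH$ be the field of Hahn
series $\sum c_\chi t^\chi$, with $c_\chi\in\bar k$ and well--ordered support in
$\mathsf P_\QQ$. It contains $F$ and is algebraically closed, so we can embed $L$
in it. Derivations extend uniquely to algebraic extensions, so they are computed
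termwise. We identify $\chi$ with $\delta\log t^\chi$. For a form $\theta$ over
$\CH((s))$, let $[\theta]$ be its constant term in $t$, taken in the frame
$dx_i,d\log t_i$. Two rules hold for one--forms on the level sets.
\begin{itemize}
\item[(a)] If $\theta,\theta'$ are $\delta$--closed and $\theta\wedge\theta'=0$,
then $[\theta]\wedge[\theta']=0$. Indeed, for $\chi\ne0$ the coefficient of
$t^\chi$ in a closed form is proportional to $\chi$, so
$[\theta\wedge\theta']=[\theta]\wedge[\theta']$.
\item[(b)] If $Y\in\CH[[s]]$ has nonzero reduction modulo $s$, with leading
exponent $\chi$, then $[\delta\log Y]=\chi$. Indeed, $Y$ is a monomial times a
series which has a logarithm in $\CH[[s]]$.
\end{itemize}

\begin{prop}\label{dich}
Either all the indices are straight, or all are curved. In the second case there
are $y_1,\dots,y_r\in L$, algebraically independent over $k$, such that $\CG$
permutes the lines $L\,\delta y_j$ and
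\begin{equation}\label{phi}
\delta\log t=\sum_j\varphi_j,\qquad \varphi_j=f_j\,\delta y_j ,
\end{equation}
where the components of $f_j\in\h\otimes L$ are algebraic over $k(y_j)$.
\end{prop}
\begin{pf}
Let $J\ne\emptyset$ be the set of curved indices. For $j\in J$ take
$g\notin k_L((s))$ with $\delta g$ proportional to $\vartheta_j$. Remove from $g$
the initial terms with coefficients in $k_L$, and divide by a power of $s$. This
gives $Y_j\in L[[s]]$, with $\delta Y_j$ proportional to $\vartheta_j$, whose
reduction $y_j$ is not in $k_L$. The group $\CG$ permutes the lines spanned by the
$\delta Y_j$, hence also their reductions. Let $c_j$ be the constant term of $y_j$
and $\chi_j\neq0$ the leading exponent of $y_j-c_j$.

By (a), for each $j$ the vectors $[\theta_{1j}],\dots,[\theta_{rj}]$ lie on a line.
For $j\in J$ this is the line of $\chi_j$, by (a) and (b) applied to $Y_j-c_j$. The
$r$ lines are independent, because the $[\theta_i]$ form a basis by \eqref{mod}. So
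the $\chi_j$ are independent. So are the $\delta y_j$, since $\chi_j$ is the leading
term of $\delta\log(y_j-c_j)$.

The vectors $\xi\in k_L((s))^r$ killed by all the straight $\eta_j$ form a space of
dimension $|J|$. Choose a basis of it in $k_L[[s]]^r$ which stays independent modulo
$s$. For such $\xi$, the form $\sum\xi_i\theta_i$ is a combination of the
$\delta Y_j$. Its coefficients have no pole in $s$, as the $\delta y_j$ are
independent. Reducing, we find that the space $U$ spanned by the $\delta y_j$ has a
basis in $\mathsf P\otimes k_L$. Therefore $U\otimes\CH$ contains the constant
terms of its elements, and in particular the $\chi_j$. So the $\chi_j$ are a basis
of $U$. Since $U$ is $\CG$--stable, they span a $W$--stable subspace of
$\mathsf P_\QQ$. By irreducibility, $|J|=r$.

Finally $\theta_{ij}=f_{ij}\,\delta Y_j$ with $f_{ij}\in L[[s]]$, and
$\delta f_{ij}\wedge\delta Y_j=0$ by \eqref{closed}. Reduction modulo $s$ gives
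\eqref{phi}.
\end{pf}

\step{2}{The exceptional Weyl groups.}%
From now on $W$ is of type $F_4$, $E_6$, $E_7$ or $E_8$. We single out a normal
subgroup $W_0$ which acts irreducibly on $\h$.

In type $E$, let $W_0$ be the rotation subgroup. It is perfect, and modulo scalars
it is one of the simple groups $U_4(2)$, $Sp_6(2)$, $O_8^+(2)$. These have order at
least $25920$ and no proper subgroup of index less than $27$ \cite{At}. Being
perfect, $W_0$ has no such subgroup either.

In type $F_4$, identify $\h_\RR$ with the quaternions. Let $W_0$ be the group of
order $32$ of the maps $x\mapsto axb$, with $a,b$ in the quaternion group $Q_8$.
The group $W$ contains the analogous maps for the binary tetrahedral group, and the
quaternionic conjugation. Hence $W_0/\{\pm1\}\simeq(\ZZ/2)^4$ is a minimal normal
subgroup of $W/\{\pm1\}$, a group of order $576$.

\begin{lemma}\label{grp}
Every subgroup of $W$ of index at most $r$ contains $W_0$.
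\end{lemma}
\begin{pf}
In type $E$ this follows from $r<27$. In type $F_4$ the action on the cosets is a
homomorphism to $S_4$. Its kernel meets $W_0$ in a normal subgroup of $W$ of order
at least $32/8=4$. This subgroup maps onto $W_0/\{\pm1\}$, and it contains the
commutator $-1$.
\end{pf}

\step{3}{The curved case.}%
Let $L'=L\bar k$, a Galois extension of $F_0$. The algebraic closure $\CK_j$ of
$\bar k(y_j)$ in $L'$ is the function field of a smooth projective curve $C_j$ over
$\bar k$, and $\varphi_j$ is an $\h$--valued differential on $C_j$. It has a nonzero
residue. Indeed, on a generic curve where the other $y_l$ are constant it equals
$\delta\log t$, and $t$ is not constant there.

Choose points $P_j\in C_j$ with local parameters $z_j$, and let $u_j$ be the residue
of $\varphi_j$ at $P_j$. Choose positive numbers $\tau_j$ independent over $\QQ$.
Expansion at $(P_1,\dots,P_r)$ embeds the function field of $\prod C_j$, and then
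its finite extension $L'$, in the field of Hahn series in the $z_j$, ordered by the
valuation $\nu(z_j)=\tau_j$. By \eqref{phi} and rule (b) in the variables $z_j$, the
leading monomial of $t^\chi$ is a multiple of $\prod z_j^{\chi(u_j)}$. Hence
\begin{equation}\label{val}
u_j\in\h_\QQ,\qquad \nu(t^\chi)=\chi\Big(\sum_j\tau_ju_j\Big).
\end{equation}

\begin{lemma}\label{cones}
Let $(u_j)$ and $(u_j')$ be bases of $\h_\RR$, where $u_j,u'_j$ are residues of
$\varphi_j$. If the cones they span have a common interior point, then the two bases
agree up to order.
\end{lemma}
\begin{pf}
Take a common interior point $\sum\tau_ju_j=\sum\tau_j'u_j'$ on which no nonzero
$\chi\in\mathsf P$ vanishes. The $\tau_j$ are then independent over $\QQ$, and so
are the $\tau_j'$. Let $\nu,\nu'$ be the corresponding valuations of $L'$. By
\eqref{val} they agree on the monomials $t^\chi$, and distinct monomials have
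distinct values. So they agree on $\bar k(T)$. Two extensions of a valuation to a
Galois extension are conjugate, so $\nu'=\nu\circ\sigma$ with
$\sigma\in{\rm Gal}(L'/\bar k(T))$. This $\sigma$ permutes the pairs
$(\CK_j,\varphi_j)$ and matches the centres of the two valuations on the curves.
Hence it matches the residues.
\end{pf}

Let $R_j$ be the finite nonempty set of unit vectors pointing along the nonzero
residues of $\varphi_j$. The residues are rational, so ${\rm Gal}(L'/F_0)$ permutes
the sets $R_j$ through the action of $W$ on $\h_\RR$. Thus $R_j$ is stable under a
subgroup $W_j\subset W$ whose index divides the length of the orbit of $j$. By
Lemma~\ref{grp}, $W_j\supset W_0$. In particular $R_j$ spans $\h_\RR$.

Fix $j$ and choose independent vectors $e_l\in R_l$, for $l\ne j$. They span a
hyperplane, with unit normal $n$. Two simplicial cones lying on the same side of a
common facet overlap. So, by Lemma~\ref{cones}, $R_j$ has at most one element
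strictly on each side of the hyperplane. By Schur's lemma,
\[
\frac{|R_j|}{r}=\sum_{e\in R_j}\langle e,n\rangle^2\le2 .
\]

In type $E$ we get $|R_j|\le16<27$. Then $W_0$ fixes $R_j$ pointwise, which is
absurd. In type $F_4$, choose $j$ in an orbit of length $1$, $2$ or $4$, so that $9$
divides $|W_j|$. The set $R_j=-R_j$ spans $\RR^4$ and has at most eight elements, so
it consists of a basis and its negatives. Then $W_j$ embeds in the group of signed
permutations, whose order $384$ is not divisible by $9$. This excludes the curved
case.

\step{4}{The straight case.}%
Now the $\eta_j$ can be taken independent of $t$. Taking constant terms commutes
with $d$, so the forms
\[
[\omega_j]=\sum_l b_{lj}\,\eta_j\wedge d\log t_l+(\mbox{terms in }dx\wedge dx),
\qquad b_{lj}\in\bar k((s)),
\]
are closed. Hence each $b_{lj}\eta_j$ is closed. It follows that the differentials
of the ratios of $b_{1j},\dots,b_{rj}$ are all proportional to $\eta_j$, so their
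wedge products vanish. Let $\gamma_j\in\PP(\h)(\bar k)$ be the reduction modulo $s$
of the point $(b_{1j}:\dots:b_{rj})$. Dividing by a coordinate of least order in $s$,
we see that $\gamma_j$ is an algebraic map from $\h$ to $\PP(\h)$ of rank at most
one. The closure $Z_j$ of its image is a point or an irreducible curve.

By \eqref{mod}, $\sum_jb_{lj}\eta_j\equiv dx_l\pmod s$. So $\gamma_j$ is also the
reduction of the $j$--th direction of the frame dual to $\eta_1,\dots,\eta_r$.
Therefore the unordered collection of the $\gamma_j(x)$ depends rationally and
$W$--equivariantly on $x$.

Put $Z=Z_1$. Let $\kappa$ be the length of its $W$--orbit and $d$ the number of $j$
with $Z_j=Z$, so that $\kappa d\le r$. By Lemma~\ref{grp} the stabilizer of $Z$
contains $W_0$. So $Z$ is a curve spanning $\PP(\h)$, and the image $G$ of the
stabilizer in $PGL(\h)$ acts faithfully on it.

The divisors $\sum_{Z_j=Z}\gamma_j(x)$ on the normalization of $Z$ move with $x$.
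They are linearly equivalent, since $\h$ is rational. They define a $G$--invariant
complete linear system of degree $d$ and positive dimension. This gives an
equivariant map of some degree $e$ from $Z$ onto a projective curve $Y$, with
$e\deg Y\le d$. The kernel of the action of $G$ on $Y$ has order at most $e$, and the
geometric genus of $Y$ is at most $(\deg Y-1)(\deg Y-2)/2$.

In type $E$, a nonabelian simple group of order at least $25920$ therefore acts
faithfully on a curve of genus at most $21$. This is impossible in genus $0$ and $1$,
and it violates the Hurwitz bound otherwise.

In type $F_4$ with $\kappa\ge2$ we have $d\le2$. Then $Y$ is rational and $(\ZZ/2)^3$
acts faithfully on it, which is impossible. If $\kappa=1$, the kernel is normal in
$W/\{\pm1\}$ and has order at most $4$. So the minimal normal subgroup $(\ZZ/2)^4$
acts faithfully on $Y$, which excludes genus $0$ and $1$. Then $\deg Y=4$ and $e=1$,
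and a group of order $576$ acts faithfully in genus $2$ or $3$. This again violates
the Hurwitz bound.

We have proved:
\begin{prop}
No open or periodic Toda lattice with Weyl group $F_4$, $E_6$, $E_7$ or $E_8$ has a
rational separation of variables.
\end{prop}

\section{The periodic $G_2$ lattices}\label{g2}
We write both lattices in variables $(m,n,a,w,c)$, where $a,w,c$ are multiples of
$a_0,a_1,a_2$, with
\[
aw^2c^\kappa=1,\qquad \omega=dm\wedge d\log a+\kappa\,dn\wedge d\log c .
\]
Here $\kappa=1$ for $D_4^{(3)}$ and $\kappa=3$ for $G_2^{(1)}$. We put $E=m^2-a$ and
$D=n^2-c$. In each case we exhibit an integral $v$ of degree six which is not a
polynomial in $H$. By Lemma~\ref{int}, $K=\CC(H,v)$ is the field of integrals.

\subsection{The curves at infinity}
For $D_4^{(3)}$ we have $H=m^2+3n^2-a-8w-3c$ and
\[
\dot a=2ma,\quad \dot w=-(m+3n)w,\quad \dot c=6nc,\quad
\dot m=a-4w,\quad \dot n=3c-4w .
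\]
Put $u=H/4$, $b=D-u-3w$ and $J=nb+mw$. Then $\dot b=(3m+n)w$ and
$\dot J=c(3b+w)$. Hence
\[
v=J^2-c(b^2-w^2)
\]
is an integral. In the coordinates $\xi=1/m$, $E$, $y=mw$, $n$ we have
\[
w=y\xi,\qquad c=\frac1{(1-E\xi^2)y^2},\qquad
\omega=\frac{d\xi\wedge dE}{1-E\xi^2}+dn\wedge d\log c .
\]
So $\omega$ extends as a symplectic form across the divisor $\xi=0$, and $u,v$ are
regular there. On this divisor $\omega$ restricts to $\Omega=-2\,dn\wedge d\log y$.
The level sets meet it in the curves
\begin{equation}\label{C}
C:\qquad D(D-u)^2+2ny(D-u)+y^2=v,\qquad D=n^2-y^{-2}.
\end{equation}
On $C$ put $\zeta=ny+Db$, where now $b=D-u$. Then $\zeta^2=1+Dv$ and
$y^2=v-2\zeta b+Db^2$. Thus $C$ is birational to
\[
vy^2=\big(v-(\zeta-1)b\big)\big(v-(\zeta+1)b\big),\qquad b=\frac{\zeta^2-1}{v}-u .
\]
The two cubics in $\zeta$ are coprime, and have simple roots for generic $u$. So $C$
has genus two, and its hyperelliptic involution is $(n,y)\mapsto(-n,-y)$.

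By \eqref{C}, $dv+2\zeta\,du$ is a combination of $dn$ and $dy$, so it divides
$\Omega$. At fixed $u$ we have $\Omega=-dD\wedge d\zeta/(Dy)=dv\wedge d\zeta/(vy)$.
Hence the forms $\theta_i$ of Section~\ref{rat} restrict to
\[
\theta_u|_C=\frac{2\zeta\,d\zeta}{vy},\qquad \theta_v|_C=\frac{d\zeta}{vy}.
\]

For $G_2^{(1)}$ we have $H=m^2+3n^2-a-w-3c$ and
\[
\dot a=2ma,\quad \dot w=-(m+3n)w,\quad \dot c=2nc,\quad
\dot m=a-\tfrac w2,\quad \dot n=c-\tfrac w2 .
\]
Put $B=H-4D$ and $\psi=B(3D+2c-mn)+2c(D-mn)$. Then $\dot D=-nw$ and
\[
\frac{d}{dt}(w\psi)=nwB(B-8D)+\tfrac12w^2(m-3n)(B+2c-8n^2).
\]
The two terms on the right are the derivatives of $-DB^2$ and of
$-\frac14w^2(m-3n)^2$. Hence
\[
v=DB^2+w\psi+\tfrac14w^2(m-3n)^2
\]
is an integral. In the coordinates $\xi=1/n$, $D$, $y=wn^3$, $m$, the symplectic form
and the integrals again extend across $\xi=0$. On this divisor
\[
\Omega=-2\,dm\wedge d\log y,\quad E=m^2-y^{-2},\quad H=E+3D,\quad v=DB^2-2my .
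\]
Put $u=3H/4$, $\tilde v=(H^3-27v)/16$ and $S=E(E-u)^2$. Then
$my=\frac8{27}(\tilde v-S)$ and $(my)^2=1+Ey^2$. With $Y=\frac{27}8Ey$, the level
curve becomes the genus three curve
\[
\Gamma:\qquad Y^2=E(S-v_-)(S-v_+),\qquad v_\pm=\tilde v\pm\tfrac{27}8 .
\]
Moreover $\Omega=d(my)\wedge dE/(Ey)$, so
\[
\theta_u|_\Gamma=\frac{2E(E-u)\,dE}{Y},\qquad \theta_{\tilde v}|_\Gamma=\frac{dE}{Y}.
\]

In both cases the $\theta_i$ restrict to independent holomorphic differentials on the
complete curve. We deduce the completion of the level sets to abelian surfaces, for
which we claim no novelty; see \cite{AvM}.

\begin{lemma}\label{ab}
The generic level set $X$ is birational over $K$ to a torsor under an abelian surface
$A$. The forms $\theta_i$ are invariant, and the curve at infinity induces a
surjection of its Jacobian onto $A$, defined over $K$.
\end{lemma}
\begin{pf}
Take a very general complex level set, which is irreducible by Lemma~\ref{int}, and
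adjoin the curve at infinity. By (F2) the joint flow from a point is a meromorphic
map $\pi$ from $\CC^2$ to this surface, with local inverse $\int(\theta_1,\theta_2)$.
By analytic continuation, the integral of $(\theta_1,\theta_2)$ over any loop is a
period of $\pi$. The integrals over loops in the curve span $\CC^2$ over $\RR$, since
the two differentials are holomorphic and independent. The group of periods is
discrete, as $\pi$ is a local isomorphism at $0$. So it is a lattice, and the quotient
$A$ of $\CC^2$ by it is a quotient of the Jacobian.

The map $\pi$ induces a dominant rational map from $A$ to the level set. Two regular
times with the same image differ by a period, by uniqueness for the flow. So this map
is birational. Its inverse is the Albanese map, which is canonical and hence defined
over $K$.
\end{pf}

\subsection{Separation of the $D_4^{(3)}$ lattice}
\begin{prop}
The $D_4^{(3)}$ lattice separates in the DN coordinates of a rational PN structure.
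The separation relations are \eqref{C}, with $n=\lambda_j$ and $y=e^{-\ell\mu_j}$ for
a positive integer $\ell$.
\end{prop}
\begin{pf}
By Lemma~\ref{ab} we have a $K$--isogeny $\iota:{\rm Jac}\,C\to A$. Choose a
$K$--isogeny $\iota'$ in the other direction such that $\iota\iota'$ is
multiplication by a positive integer $\ell$. The time reversal
$\sigma:(m,n)\mapsto(-m,-n)$ fixes $u,v$ and changes the signs of $\omega$ and of the
$\theta_i$. For a generic point $z$ there is a unique unordered pair $P_1,P_2\in C$
such that
\begin{equation}\label{jac}
[P_1+P_2-K_C]=\iota'(z-\sigma z),
\end{equation}
where $K_C$ is the canonical class. This pair depends rationally on $z\in M$, and
\[
P_1^*\theta_i+P_2^*\theta_i=2\ell\,\theta_i .
\]
Regard the $P_j$ as algebraic maps from $M$ to the divisor $\xi=0$. The last identity
says that
\[
P_1^*\Omega+P_2^*\Omega-2\ell\,\omega=f\,du\wedge dv
\]
for a rational function $f$. The left side is closed, so $f\in K$, and the right side
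is $\sigma$--invariant. On the other hand, by \eqref{jac}, $\sigma$ replaces the $P_j$
by their hyperelliptic conjugates. This changes the sign of $\Omega$, so the left side
is odd under $\sigma$. Hence $f=0$, that is,
\[
\omega=\sum_{j=1}^2d\lambda_j\wedge d\mu_j,\qquad
\lambda_j=n(P_j),\qquad \mu_j=-\frac1\ell\log y(P_j).
\]
These are Darboux coordinates satisfying \eqref{C}. The determinant in \eqref{sep} is
$\pm2(\zeta(P_1)-\zeta(P_2))\neq0$. The tensor with eigenvalues $\lambda_j$ is
symmetric in $P_1,P_2$, hence rational.
\end{pf}
The separation relation is quadratic in the energy. The coordinates are defined by
the Jacobi inversion problem \eqref{jac}; we do not give a closed formula for $N$ in
the original variables.

\subsection{Non--separability of the $G_2^{(1)}$ lattice}
The map $(E,Y)\mapsto(S,(E-u)Y)$ is a triple cover of $\Gamma$ onto the elliptic curve
$\CE:\ Z^2=S(S-v_-)(S-v_+)$. Let $V\subset H_1(\Gamma,\QQ)$ be the orthogonal
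complement of the pull--back of $H_1(\CE,\QQ)$; it has dimension four. Let $\Pi$ be
the monodromy group of the family $\Gamma$ over the plane $(u,\tilde v)$.

\begin{lemma}\label{mon}
{\rm(i)} Every subgroup of finite index of $\Pi$ is irreducible on $V\otimes\CC$.\\
{\rm(ii)} No $\Pi$--invariant lattice in $V$ carries an invariant unimodular
alternating form.
\end{lemma}
\begin{pf}
(i) Fix a large real $u$. The polynomial $S$ has the local maximum $S_0=4u^3/27$ at
$E=u/3$. Take $\tilde v$ real, with $v_+$ slightly above $S_0$, so that $0<v_-<S_0$.
Let $e_1<e_2<e_3$ be the roots of $S=v_-$, and let $\gamma_1,\gamma_2,\gamma_3$ be the
cycles over $[0,e_1]$, $[e_1,e_2]$, $[e_2,e_3]$. Let $\gamma_0$ be the cycle over the
segment joining the two conjugate roots of $S=v_+$. Then $\gamma_0,\gamma_1,\gamma_3$
are disjoint and independent, and
\[
\gamma_2\cdot\gamma_0=\pm2,\qquad \gamma_2\cdot\gamma_1=\pm1,\qquad
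\gamma_2\cdot\gamma_3=\pm1 .
\]
The monodromies around $v_+=S_0$ and $v_-=S_0$ are the Dehn twists along $\gamma_0$
and $\gamma_2$. Since $\CE$ stays smooth there, $\gamma_0,\gamma_2\in V$. The
monodromy around $v_-=0$ is
\[
x\mapsto x+2(x\cdot\gamma_1)\gamma_1+(x\cdot\gamma_3)\gamma_3 .
\]
With suitable orientations, $\gamma_1+\gamma_3$ is the pull--back of the cycle of
$\CE$ over $[0,v_-]$. So on $V$ this monodromy is
$x\mapsto x+(x\cdot\gamma_1)\gamma'$, a nontrivial transvection along
$\gamma'=2\gamma_1-\gamma_3$. Note that $\gamma'\cdot\gamma_2$ is odd.

The vectors $\gamma_0,\gamma_2,\gamma'$ span a hyperplane $R$ of $V\otimes\CC$, and
$R^\perp$ is a line inside $R$. A subspace invariant under powers of the three
transvections either contains $R$ or lies in $R^\perp$, because $\gamma_2$ pairs
nontrivially with the other two vectors. Two nonzero subspaces of this kind are never
complementary. The action of a subgroup of finite index is semisimple
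\cite[4.2.6]{De}, so it is irreducible.

(ii) Let $\Lambda=V\cap H_1(\Gamma,\ZZ)$, with dual lattice $\Lambda^\vee$. The cover
has prime degree and is ramified, so the pull--back of $H_1(\CE,\ZZ)$ is primitive.
The intersection form on it is three times a unimodular form. Hence
$\Lambda^\vee/\Lambda\simeq H_1(\CE,\ZZ/3)$, and the Pfaffian on $\Lambda$ is $\pm3$.

The module $\Lambda^\vee/\Lambda$ is irreducible, because the loops around $v_\pm=0$
act on $\CE$ as the squares of the twists along two cycles meeting once. The module
$\Lambda/3\Lambda^\vee$ also has order $9$. It has the basis $\gamma_0,\gamma_2$, whose
pairing is nonzero modulo $3$, and the twists along these cycles act irreducibly on it.

So all composition factors of $\Lambda/3^k\Lambda$ have order $9$, and the index of an
invariant sublattice of $\Lambda$ has even $3$--adic valuation. The Pfaffian on any
invariant lattice therefore has odd valuation. By (i), an invariant form is a rational
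multiple of the intersection form, and rescaling multiplies the Pfaffian by a square.
So the Pfaffian cannot be $\pm1$.
\end{pf}

By Lemma~\ref{ab}, $H_1(A,\QQ)$ is a four--dimensional quotient of
$V\oplus H_1(\CE,\QQ)$. By (i), it is isomorphic to $V$.

\begin{prop}
The $G_2^{(1)}$ lattice has no rational separation of variables.
\end{prop}
\begin{pf}
Suppose it has one. By Proposition~\ref{dich}, both indices are straight or both are
curved.

In the straight case the $\eta_j$ are algebraic one--forms on the base, and the
$\vartheta_j$ restrict to invariant forms on $A$. After a local rescaling,
$\eta_j=db_j$, where $b_1,b_2$ are coordinates on the base. Integrating $\omega_j$ over
a family of loops in the level sets, we find that $(\oint\vartheta_j)\,db_j$ is closed.
So the class of $\vartheta_j$ in $H^1(A,\CC)$ depends only on $b_j$. By the Riemann
relations, the classes of $\vartheta_1(b_1)$ and $\vartheta_2(b_2)$ are orthogonal for
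all $b_1,b_2$. Hence the classes of $\vartheta_1$ span a proper nonzero subspace. The
line of $\vartheta_1$ is single--valued on a finite cover of the base, so this subspace
is invariant under a subgroup of finite index of $\Pi$. This contradicts
Lemma~\ref{mon}(i).

In the curved case, work first over $\overline K$. Let $X'\to X$ be the cover, of
degree at most two, on which the $\omega_j$ are defined. Put
$g_j=\theta_{1j}/\theta_{2j}$. Let $C_j$ be the curve whose function field is the
algebraic closure of $\overline K(g_j)$ in $\overline K(X')$. By \eqref{closed} the
$\theta_{ij}$ are differentials on $C_j$, and $X'$ dominates $C_1\times C_2$. The form
$\theta_{i1}+\theta_{i2}$ pulls back to the holomorphic form $\theta_i$. So it is
holomorphic on $C_1\times C_2$, and each $\theta_{ij}$ is holomorphic. Since $g_j$ is
not constant, $C_j$ has genus at least two.

An abelian surface cannot dominate such a curve, so $X'\to X$ has degree two. Thus
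$\omega_1$ is defined over a quadratic extension $F_1$ of $F_0$ in which $K$ is
algebraically closed. The algebraic closure of $K(g_1)$ in $F_1$ defines $C_1$ over
$K$. The map to $C_1$ and its conjugate give a dominant rational map from $X$ to
${\rm Sym}^2C_1$, defined over $K$. Hence ${\rm Jac}\,C_1$ is a quotient of $A$ over
$K$. It follows that $C_1$ has genus two and that the quotient map is an isogeny. The
lattice $H_1(C_1,\ZZ)$ now contradicts Lemma~\ref{mon}(ii).
\end{pf}
This completes the proof of Theorem~\ref{main}.

\begin{thebibliography}{99}
\footnotesize

\bibitem{AvM} M. Adler, P. van Moerbeke, {\em The Toda lattice, Dynkin diagrams,
singularities and Abelian varieties.} Invent. Math. {\bf 103} (1991), 223--278.

\bibitem{BN} C. Beem, S. Nair, {\em Free field realisation and the chiral universal
centraliser.} arXiv:2208.09343.

\bibitem{Bo} O. I. Bogoyavlensky, {\em On perturbations of the periodic Toda lattice.}
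Commun. Math. Phys. {\bf 51} (1976), 201--209.

\bibitem{At} J. H. Conway, R. T. Curtis, S. P. Norton, R. A. Parker, R. A. Wilson,
{\em Atlas of Finite Groups.} Oxford University Press, 1985.

\bibitem{Da} P. A. Damianou, {\em Multiple Hamiltonian structure of
Bogoyavlensky--Toda lattices.} Rev. Math. Phys. {\bf 16} (2004), 175--241.

\bibitem{De} P. Deligne, {\em Th\'eorie de Hodge, II.} Publ. Math. IH\'ES {\bf 40}
(1971), 5--57.

\bibitem{FMP} G. Falqui, F. Magri, M. Pedroni, {\em Bihamiltonian geometry and
separation of variables for Toda lattices.} arXiv:nlin/0002008.

\bibitem{FP} G. Falqui, M. Pedroni, {\em Separation of variables for bi-Hamiltonian
systems.} Math. Phys. Anal. Geom. {\bf 6} (2003), 139--179.

\bibitem{Fe} R. L. Fernandes, {\em Completely integrable bi-Hamiltonian systems.}
J. Dynam. Differential Equations {\bf 6} (1994), 53--69.

\bibitem{Ho} E. W. Howe, {\em Isogeny classes of abelian varieties with no principal
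polarizations.} In: Moduli of Abelian Varieties, Progr. Math. 195, Birkh\"auser, 2001,
pp.\ 203--216.

\bibitem{Ji} X. Jin, {\em Homological mirror symmetry for the universal centralizers.}
arXiv:2206.09035.

\bibitem{Ko} B. Kostant, {\em The solution to a generalized Toda lattice and
representation theory.} Adv. Math. {\bf 34} (1979), 195--338.

\bibitem{Ku} V. B. Kuznetsov, {\em Separation of variables for the $D_n$ type periodic
Toda lattice.} J. Phys. A {\bf 30} (1997), 2127--2138.

\bibitem{Mo} R. Moscrop, {\em Global forms of ${\cal N}=4$ theories and non-minimal
Seiberg--Witten solutions.} arXiv:2510.02055.

\bibitem{PS} A. Pressley, G. Segal, {\em Loop Groups.} Oxford University Press, 1986.

\bibitem{RS} A. G. Reyman, M. A. Semenov-Tian-Shansky, {\em Group-theoretical methods in
the theory of finite-dimensional integrable systems.} In: Dynamical Systems VII,
Encyclopaedia Math. Sci. 16, Springer, 1994.

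\bibitem{Sk88} E. K. Sklyanin, {\em Boundary conditions for integrable quantum systems.}
J. Phys. A {\bf 21} (1988), 2375--2389.

\bibitem{Sk95} E. K. Sklyanin, {\em Separation of variables: new trends.} Progr. Theor.
Phys. Suppl. {\bf 118} (1995), 35--60.

\bibitem{ST} B. Sturmfels, J. Tevelev, {\em Elimination theory for tropical varieties.}
Math. Res. Lett. {\bf 15} (2008), 543--562.

\bibitem{TT} P. Tempesta, G. Tondo, {\em Haantjes algebras of classical integrable
systems.} arXiv:1405.5118.

\bibitem{Ts} A. V. Tsiganov, {\em The Poisson bracket compatible with the classical
reflection equation algebra.} arXiv:0709.0242.

\bibitem{Va} P. Vanhaecke, {\em Linearising two-dimensional integrable systems and the
construction of action-angle variables.} Math. Z. {\bf 211} (1992), 265--313.

\end{thebibliography}
\end{document}
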